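\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\GG}{{\cal G}}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sss}{\mathfrak s}
\newcommand{\hh}{\mathfrak h}
\newcommand{\gk}{\mathfrak g}
\newcommand{\oo}{\mathfrak o}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\qed}{\hfill{\rm q.e.d.}\medskip}

\theoremstyle{change}
\newtheorem{te}{Theorem}[section]
\newtheorem{prop}[te]{Proposition}
\newtheorem{lem}[te]{Lemma}
\newtheorem{lemnot}[te]{Lemma/Notation}
\newtheorem{de}[te]{Definition}
\theorembodyfont{\rmfamily}
\newtheorem{notation}[te]{Notation}
\newtheorem{rem}[te]{Remark}
\newtheorem{reminder}[te]{Reminder}
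\newtheorem{example}[te]{Example}

\begin{document}

\begin{center}
{\bf THE ALGEBRAS OF PARALLEL ENDOMORPHISMS OF PSEUDO-RIEMANNIAN METRICS: A CHARACTERIZATION}\medskip\\
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.} The parallel endomorphisms of a simply connected pseudo-Riemannian manifold form a real algebra with involution. Boubel listed its eight possible semi-simple parts and treated the radicals generated by one self adjoint element. We determine all the algebras that occur. For metrics without parallel vector fields, they are exactly those whose self adjoint elements are central. In general this must hold modulo an ideal of the form $P\otimes P$, and there is no other condition. The metrics are built by a reduction of a flat space, and the representation of the algebra may be prescribed up to a hyperbolic summand. We also parametrize the jets of the metrics making parallel an arbitrary family of self adjoint endomorphisms, and give conditions under which their generic holonomy algebra is the full commutant. Two examples show that these last two results do not extend to all algebras.\medskip

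\noindent{\bf M.S.C.\ 2020:} 53C29, 53B30, secondary 16W10, 53C26.
\end{quote}

We determine the algebras with involution that are the full algebra of parallel endomorphisms of a pseudo-Riemannian metric, with no assumption on their radical.\\

\noindent{\bf Motivation.} Let $(\MM,g)$ be a simply connected pseudo-Riemannian manifold. Its parallel fields of endomorphisms form an associative algebra $\ee$, the commutant of the holonomy algebra, on which adjunction is an involution. If $g$ is Riemannian and indecomposable, $\ee$ is $\R$, $\C$ or $\mathbb H$. In indefinite signature $\ee$ may have a radical, and C.~Boubel \cite{B1,B2} raised the following problem:
\begin{center}
Find all the algebras $\ee$ produced by pseudo-Riemannian metrics.
\end{center}
He showed in \cite{B1} that, for $g$ indecomposable, the semi-simple part $\sss$ of $\ee$ is of one of eight types. The main theorem of \cite{B2} deals with such an $\sss$ together with {\em one} self adjoint nilpotent endomorphism $N$ commuting with it. It makes three assertions. The germs of metrics making $\sss\cup\{N\}$ parallel admit a parametrization. Their generic holonomy algebra is the commutant of $\sss\cup\{N\}$. Up to some exceptional cases, $\ee$ is then the algebra generated by $\sss\cup\{N\}$. The last section of \cite{B2} adds a family of examples with two generators.

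The other results we know also concern particular algebras. Bolsinov and Tsonev \cite{BT} realized the commutant of any one self adjoint operator as a holonomy algebra. Metrics with a parallel skew adjoint $N$ such that $\ker N=\im N$ are described in \cite{Du}. Metrics modelled on free modules over commutative algebras are classical, see \cite{VSS}. Since nilpotent algebras are not classified, one cannot hope for a list of the possible $\ee$. There is nevertheless a simple criterion. We denote by $A^+$ the space of self adjoint elements of an algebra with involution $A$.\medskip

\noindent{\bf Theorem A} {\slshape Let $A$ be a finite dimensional, unital, real algebra with involution.\smallskip

{\bf (a)} $A$ is isomorphic to the algebra $\ee$ of a simply connected pseudo-Riemannian manifold with no non zero parallel vector field if and only if $A^+$ is central in $A$.\smallskip

{\bf (b)} $A$ is isomorphic to the algebra $\ee$ of some simply connected pseudo-Riemannian manifold if and only if there are a left $A$-module $P$ and an injective linear map $\iota:P\otimes_\R P\to A$ such that:
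\begin{equation}\label{cond}
a\,\iota(p\otimes q)=\iota(ap\otimes q),\qquad \iota(p\otimes q)^\ast=\iota(q\otimes p),\qquad [A^+,A]\subset\im\iota.
\end{equation}
The metric may then be taken real analytic, with $P$ as its module of parallel vector fields. It is indecomposable if and only if $0$ and $1$ are the only self adjoint idempotents of $A$.}\medskip

The necessity of (\ref{cond}) is essentially Proposition 1.8 of \cite{B1}; what is new is its sufficiency. We prove more: every representation of $A$ compatible with $\iota$ is a tangent space of such a metric, after addition of a hyperbolic summand (Theorem \ref{stable}). This is in the spirit of Galaev's result \cite{Ga} that any subalgebra of $\mathfrak{so}(r,s)$ appears inside a holonomy algebra in signature $(r+2,s+2)$.

Our second result needs no added summand. It extends the three assertions of \cite{B2} from one self adjoint endomorphism to any number of them. See Theorem \ref{germs} for the precise statement.\medskip

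\noindent{\bf Theorem B} {\slshape Let $A\subset\End(V)$ be generated by one of the eight algebras $\sss$ and by an arbitrary set $\Sigma$ of self adjoint endomorphisms. The jets of the metrics making $A$ parallel are freely parametrized by the solutions of the linear Bianchi identities with values in $\oo(V)^A$, and each of them is the jet of a real analytic such metric.

Suppose that $\Sigma$ is central in $A$. If $V$ is a direct sum of cyclic $A^+$-modules, or has a direct summand $A^2$, the generic holonomy algebra is $\oo(V)^A$. If $V$ has a direct summand $A^3$, then generically $\ee=A$.}\medskip

One would like the same statement for every algebra and every representation. It is false. Two commuting self adjoint nilpotent endomorphisms may have a commutant that is not a holonomy algebra (Proposition \ref{contre1}). For five commuting skew adjoint ones, a solution of the Bianchi identity may be the curvature of no metric making them parallel (Proposition \ref{contre2}).\medskip

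\noindent{\em Remark.} We do not parametrize the germs for general skew adjoint generators, and we do not decide which representations occur without added summand. Nor do we claim that the metrics of Theorem A have the whole commutant of $A$ as holonomy algebra.\medskip

\noindent{\bf Contents and structure of the article.} Part 1 proves that (\ref{cond}) is necessary and builds the modules we need. Part 2 adapts the hyperk\"ahler quotient of \cite{HKLR} to any algebra with involution. Part 3 applies this to prove Theorem A. Part 4, which is independent of Parts 2 and 3, proves Theorem B. Part 5 gives the two counterexamples.\medskip

\noindent{\bf General setting and some general notation.} Vector spaces are finite dimensional, and $V^\vee$ is the dual of $V$. A {\em metric $A$-module} is a left $A$-module $V$ with a non degenerate symmetric bilinear form $g$ such that $g(ax,y)=g(x,a^\ast y)$. The symbol $\perp$ denotes orthogonal sums, and $\oo(V)^A$ is the Lie algebra of the skew adjoint $A$-linear endomorphisms of $V$. We identify its elements with 2-forms.

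Manifolds are connected and simply connected. We denote by $\hh$ the holonomy algebra at a point $m$, by $D$ the Levi-Civita connection, and set $R(x,y)=[D_x,D_y]-D_{[x,y]}$ and $R(x,y,z,t)=g(R(x,y)z,t)$. A metric is {\em indecomposable} if $\hh$ stabilizes no proper non zero, non degenerate subspace. A {\em curvature tensor with values in} $\gk\subset\oo(V)$ is a map $R:\Lambda^2V\to\gk$ satisfying the first Bianchi identity. By the Ambrose--Singer theorem, $\hh$ is spanned by the images of curvature tensors with values in $\hh$.

\section{Preliminaries: the constraints on $\ee$; adapted modules}

Let $V$ be a metric $A$-module and $I$ the ideal of $A$ generated by $[A^+,A]$.

\begin{de}
A multilinear form on $V$ is {\em balanced} if it vanishes as soon as one argument is in $IV$ and if, for each $N\in A^+$, the form obtained by applying $N$ to one argument does not depend on the chosen argument.
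\end{de}

The next lemma is Proposition 1.8 of \cite{B1} and the remark following it. We recall its proof.

\begin{lem}\label{balanced}
Every curvature tensor with values in $\oo(V)^A$ is balanced.
\end{lem}

\noindent{\bf Proof.} Take $N\in A^+$. The form $R(x,y,z,Nt)=R(x,y,Nz,t)$ is alternate in $(x,y)$ and in $(z,t)$ and satisfies the Bianchi identity. So, like $R$, it is symmetric by pairs, and $R(x,y,z,Nt)=R(z,t,x,Ny)=R(x,Ny,z,t)$. Hence $N$ may be moved to any argument. Then, for $a\in A$:
$$R(x,y,z,aNt)=R(x,y,a^\ast z,Nt)=R(x,Ny,z,at)=R(x,y,z,Nat).$$
The vectors $t$ with $R(\cdot,\cdot,\cdot,t)=0$ form a submodule. It contains $[A^+,A]V$, hence $IV$.\qed

\begin{prop}\label{necessary}
Let $P\subset T_m\MM$ be the space of the parallel vector fields of $(\MM,g)$, and set $\iota(p\otimes q)=g(q,\cdot)\,p$. Then $(\ee,P,\iota)$ satisfies (\ref{cond}).
\end{prop}

\noindent{\bf Proof.} The map $\iota$ is injective, takes its values in $\ee$, and satisfies the first two conditions. Its image consists of the endomorphisms $c$ such that $\im c$ and $\im c^\ast$ lie in $P$. Take $c\in[\ee^+,\ee]$; then $c^\ast\in[\ee^+,\ee]$ too. By Lemma \ref{balanced} and the Ambrose--Singer theorem, $\hh$ kills $\im c$ and $\im c^\ast$. So both lie in $P$.\qed

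\begin{de}
Let $(A,P,\iota)$ satisfy (\ref{cond}). A metric $A$-module is {\em adapted} if it contains $P$ as a submodule and each $\iota(p\otimes q)$ acts on it as $g(q,\cdot)\,p$.
\end{de}

By construction, the tangent space in Proposition \ref{necessary} is adapted. If $P=\{0\}$, every metric module is adapted, including the null one.

\begin{lem}\label{gns}
If $(A,P,\iota)$ satisfies (\ref{cond}), there is an adapted module.
\end{lem}

\noindent{\bf Proof.} We may suppose $P\neq\{0\}$. We imitate the Gelfand--Naimark--Segal construction. Notice that (\ref{cond}) gives $\iota(p\otimes q)\,b=\iota(p\otimes b^\ast q)$. Choose a linear left inverse $\rho:A\to P\otimes P$ of $\iota$. By averaging, we may suppose that it turns the involution into the exchange of the factors. Let $A$ act on the first factor of $A\otimes P^\vee$ and set:
$$g(a\otimes\phi,b\otimes\psi)=(\phi\otimes\psi)\bigl(\rho(a^\ast b)\bigr).$$
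This form is symmetric and $g(cx,y)=g(x,c^\ast y)$, so the quotient $U$ by its kernel is a metric module. We have $g(a\otimes\phi,\iota(p\otimes q)\otimes\psi)=\phi(a^\ast p)\psi(q)$. Thus the class of $\iota(p\otimes q)\otimes\psi$ is $\psi(q)j(p)$, where $j(p)\in U$ is characterized by $g(a\otimes\phi,j(p))=\phi(a^\ast p)$. This last formula shows that $j$ is injective and $A$-linear. Finally, in $U$:
$$\iota(p\otimes q)(b\otimes\psi)=\iota(p\otimes b^\ast q)\otimes\psi=\psi(b^\ast q)\,j(p)=g(j(q),b\otimes\psi)\,j(p).$$
So $U$ is adapted, once $P$ is identified with $j(P)$.\qed

\section{A reduction procedure that keeps an algebra parallel}

Let $W=V\perp E$ be an orthogonal sum of metric $A$-modules, seen as a flat manifold, and $E=E^+\perp E^-$ an orthogonal decomposition of the {\em vector space} $E$. Take a linear map $e\mapsto L_e$ from $E$ to $\End_\R(W)$ and consider the affine vector fields $X_e(w)=e+L_ew$. Define $\tau=\tau^++\tau^-:V\times V\to E^+\oplus E^-$ by:
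$$g(\tau(x,y),e)=g(x,L_ey)\quad\text{for all }e\in E.$$

\begin{prop}\label{reduction}
Suppose that:\smallskip

{\bf (i)} $L_{ae}=aL_e$ for $a\in A$ and $e\in E$,\smallskip

{\bf (ii)} $L_e\in\oo(W)^A$ for $e\in E^+$, and $L_e$ is self adjoint for $e\in E^-$,\smallskip

{\bf (iii)} for $k\in E^+$ and $e\in E^\pm$, $[X_k,X_e]=X_{e'}$ for some $e'\in E^\pm$ (same sign).\smallskip

\noindent Then there is a real analytic germ $(\MM,g,m)$ with $T_m\MM=V$ on which the elements of $A$ extend as parallel fields, and whose curvature at $m$ is:
\begin{equation}\label{courbure}
R(x,y,z,t)=g\bigl(\tau(z,y),\tau(t,x)\bigr)-g\bigl(\tau(z,x),\tau(t,y)\bigr)-2g\bigl(\tau^+(x,y),\tau^+(z,t)\bigr).
\end{equation}
\end{prop}

\noindent{\bf Proof.} We work near $0$. For $e\in E^-$, $X_e$ is the gradient of $f_e(w)=g(e,w)+\frac12g(L_ew,w)$. So $\NN=\{w;\ f_e(w)=0\text{ for all }e\in E^-\}$ is a submanifold through $0$, whose normal space is spanned by those $X_e$.

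The fields $X_k$, $k\in E^+$, are pointwise independent when the $k$ are, and form a Lie algebra of Killing fields whose flows preserve the action of $A$ on $TW$. They are tangent to $\NN$. Indeed, for $e\in E^-$, the gradient of $X_k.f_e$ is $[X_k,X_e]=X_{e'}$ with $e'\in E^-$, and its value at $0$ is $g(k,e)=0$; so $X_k.f_e=f_{e'}$. Let $\MM$ be the local space of their orbits in $\NN$.

By {\bf (i)}, $E_w=\{X_e(w);e\in E\}$ is a submodule of $W$. It is non degenerate, as $E_0=E$. For $w\in\NN$, it is the orthogonal sum of the normal space to $\NN$ and of the tangent space to the orbit. Hence $\NN\to\MM$ is a pseudo-Riemannian submersion, whose horizontal space $E_w^\perp$ is a submodule, and the action of $A$ descends to $T\MM$. If $\widetilde X$ and $\widetilde Y$ are the horizontal lifts of two vector fields, that of $D_XY$ is the orthogonal projection on $E_w^\perp$ of the flat derivative $\partial_{\widetilde X}\widetilde Y$. This projection commutes with $A$, so $A$ is parallel.

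Differentiating $g(\widetilde Y,X_e)=0$ shows that, at $0$, the component in $E$ of $\partial_x\widetilde Y$ is $-\tau(y,x)$. By {\bf (ii)}, $\tau^-$ is symmetric and $\tau^+$ is alternate. So on $V$, the second fundamental form of $\NN$ is $-\tau^-$ and O'Neill's integrability tensor is $\tau^+$. The formulas of Gauss and O'Neill \cite{ON} give:
\begin{align*}
R(x,y,z,t)={}&\sum_{\pm}\Bigl(g\bigl(\tau^\pm(y,z),\tau^\pm(x,t)\bigr)-g\bigl(\tau^\pm(x,z),\tau^\pm(y,t)\bigr)\Bigr)\\
&-2g\bigl(\tau^+(x,y),\tau^+(z,t)\bigr),
\end{align*}
which is (\ref{courbure}).\qed

\begin{rem}
For $A=\mathbb H$, $E^+=\mathfrak k$ and $E^-=\im\mathbb H\otimes\mathfrak k$, this is the hyperk\"ahler quotient of \cite{HKLR}, and the proof is the same. Actions combining a rotation of $V$ with a translation of $E$ are those that produce metrics of Taub-NUT type \cite{GRG}. A general algebra carries no invariant metric, so below we use for $E$ copies of the sum of an algebra and of its dual.
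\end{rem}

\section{Metrics with a prescribed algebra of parallel endomorphisms}

\begin{notation}
Let $(A,P,\iota)$ satisfy (\ref{cond}). Then $\im\iota$ is an ideal stable by the involution. Set $B=A/\im\iota$, so that $B^+$ is central in $B$. We write $b^+=\frac12(b+b^\ast)$. Then:
\begin{equation}\label{trace}
(bc)^+=(cb)^+\quad\text{for all }b,c\in B.
\end{equation}
Indeed this is clear if $b$ or $c$ is self adjoint, and if both are skew adjoint both sides are $\frac12(bc+cb)$.

The {\em hyperbolic module} is $H=B\oplus B^\vee$, with $(b\phi)(c)=\phi(b^\ast c)$ and $g\bigl((b,\phi),(c,\psi)\bigr)=\phi(c)+\psi(b)$. It is a metric $A$-module, and $B$ acts faithfully on both summands. We call $b\in B$ and $\phi\in B^\vee$ {\em even} if they are invariant under the involution, {\em odd} if they are anti-invariant. By (\ref{trace}), an even $\phi$ satisfies $\phi(bc)=\phi(cb)$.

In an adapted module $W$, $\im\iota$ kills $P^\perp$, which is therefore a $B$-module. For $\lambda\in\Hom_A(W,B)$ and $s\in P^\perp$, the map $w\mapsto\lambda(w)s$ is $A$-linear. Subtracting its adjoint, we get an element $\lambda\wedge s$ of $\oo(W)^A$, with image in $P^\perp$:
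$$g\bigl((\lambda\wedge s)z,t\bigr)=g(\lambda(z)s,t)-g(\lambda(t)s,z).$$
\end{notation}

\begin{te}\label{stable}
Let $(A,P,\iota)$ satisfy (\ref{cond}), let $U$ be any adapted module, and suppose that its submodule $P^\perp$ is generated by $r\geqslant0$ elements. Then there is a real analytic germ $(\MM,g,m)$ with
$$T_m\MM=U\perp H^{r+3},$$
whose algebra of parallel endomorphisms is exactly $A$, acting faithfully, and whose space of parallel vector fields is exactly $P$. Moreover $A$ is already the commutant of the operators $R(x,y)$ at the point $m$.
\end{te}

\noindent{\bf Proof. (i) The data.} Set $n=r+2$ and denote the generators by $s_3,\ldots,s_n$. Take copies $H_0,\ldots,H_n,H'_1,H'_2$ of $H$ and set:
$$V=U\perp H_0\perp\ldots\perp H_n,\qquad E=H'_1\perp H'_2,\qquad W=V\perp E.$$
The modules $V$ and $W$ are adapted. The action of $A$ on $V$ is faithful, because its kernel on $H$ is $\im\iota$, which acts faithfully on $U$. Denote by $e_j$ the element $(1,0)$ of $H_j$, and by $\lambda_j:W\to B$ the projection on the summand $B$ of $H_j$. Define $e'_i$ and $\lambda'_i$ likewise. The operator $\lambda_j\wedge e_j$ is $\Id$ on $B\subset H_j$, $-\Id$ on $B^\vee\subset H_j$, and null on $H_j^\perp$. We introduce:
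\begin{gather*}
\xi_1=\sum_{j=0}^2\lambda_j\wedge e_j-2\sum_{j=3}^n\lambda_j\wedge e_j+2\sum_{i=1}^2\lambda'_i\wedge e'_i,\qquad
\xi_2=\sum_{j=3}^n\lambda_j\wedge s_j,\\
h_i(u,v)=\lambda_0(u)\lambda_i(v)^\ast-\lambda_i(u)\lambda_0(v)^\ast\in B\qquad(i=1,2).
\end{gather*}
As $\xi_2$ raises the eigenvalues of $\xi_1$ by $2$, $[\xi_1,\xi_2]=2\xi_2$. Besides, $h_i(au,bv)=a\,h_i(u,v)\,b^\ast$ and $h_i(v,u)=-h_i(u,v)^\ast$. For $\phi\in B^\vee$, define $\eta_{i,\phi}\in\End(W)$ by $g(u,\eta_{i,\phi}v)=\phi(h_i(u,v))$, and set:
$$L_e=b\,\xi_i+\eta_{i,\phi}\quad\text{for }e=(b,\phi)\in H'_i.$$
Here $b\,\xi_i$ makes sense since $\im\xi_i\subset P^\perp$. Let $E^+$ and $E^-$ be the subspaces of $E$ where all components are even, respectively odd. They are orthogonal.\medskip

\noindent{\bf (ii) Proposition \ref{reduction} applies.} We have $g(u,a\eta_{i,\phi}v)=\phi(a^\ast h_i(u,v))$, so $a\eta_{i,\phi}=\eta_{i,a\phi}$. This gives its first assumption.

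The adjoint of $b\,\xi_i$ is $-b^\ast\xi_i$, and $\eta_{i,\phi}$ is skew or self adjoint according as $\phi$ is even or odd. If $b$ is even, it is central in $B$, so $b\,\xi_i$ is $A$-linear. If $\phi$ is even, then by (\ref{trace}):
$$g(u,\eta_{i,\phi}av)=\phi(h_i(u,v)a^\ast)=\phi(a^\ast h_i(u,v))=g(u,a\eta_{i,\phi}v),$$
so $\eta_{i,\phi}$ is $A$-linear. This gives the second assumption.

For the third one, set $Z_i(w)=e'_i+\xi_iw$, and let $\theta_i$ be the $B$-valued 1-form on $W$ equal to $\lambda'_i+h_i(\cdot,w)$ at the point $w$. The field $X_e$ for $e=(b,\phi)\in H'_i$ is $bZ_i+Y_{i,\phi}$, where $Y_{i,\phi}$ is the $g$-dual of $\phi\circ\theta_i$. The fields $Y_{i,\phi}$ commute with each other, since they depend only on $\lambda_0,\lambda_1,\lambda_2$ and are killed by these maps. Next:
$$[Z_1,Z_2]=\xi_2(e'_1+\xi_1w)-\xi_1(e'_2+\xi_2w)=-2Z_2.$$
We have $\lambda_j\xi_1=\lambda_j$ for $j\leqslant2$ and $\lambda'_i\xi_1=2\lambda'_i$, and these five maps vanish on $\im\xi_2$. So for $c\in B^+$, which is central, ${\cal L}_{cZ_1}\theta_i=2c\,\theta_i$ and ${\cal L}_{cZ_2}\theta_i=0$. Finally, for $k\in E^+$, $X_k$ is a Killing field and $[X_k,aX]=a[X_k,X]$ for any $a\in A$ and any field $X$. Therefore, for $c$, $\psi$ even and $b$, $\phi$ arbitrary:
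\begin{align*}
[cZ_1,bZ_2]&=-2cb\,Z_2,&[cZ_2,bZ_1]&=2cb\,Z_2,\\
[cZ_1,Y_{i,\phi}]&=2Y_{i,c\phi},&[Y_{i,\psi},bZ_1]&=-2Y_{i,b\psi},
\end{align*}
and the other brackets to be considered vanish. If $b$ and $\phi$ have a parity, then $cb$ has that of $b$ and $c\phi$ that of $\phi$. So has $b\psi$ that of $b$, since $(b\psi)(x^\ast)=\psi(xb)=\psi(bx)=(b^\ast\psi)(x)$. The third assumption follows.

We thus get an analytic germ with $T_m\MM=V$ and $A\subset\ee$.\medskip

\noindent{\bf (iii) Some curvature operators.} For $x,y\in V$, the component of $\tau(x,y)$ in $H'_i$ is $(h_i(x,y),\mu_i(x,y))$, where $\mu_i(x,y)(b)=g(x,b\,\xi_iy)$. So, whenever $\mu_1(x,y)=\mu_2(x,y)=0$, formula (\ref{courbure}) reads, on $V$:
\begin{equation}\label{R}
R(x,y)=\sum_{i=1}^2\Bigl(h_i(\cdot,y)\wedge\xi_ix-h_i(\cdot,x)\wedge\xi_iy+2h_i(x,y)^+\xi_i\Bigr).
\end{equation}
This applies if $y\in\{e_0,e_1,e_2\}$ and $x\perp By$, since then $\xi_1y=y$ and $\xi_2y=0$. Set $V'=U\perp H_2\perp\ldots\perp H_n$. We have $h_i(\cdot,e_0)=-\lambda_i$, $h_i(\cdot,e_i)=\lambda_0$ and $h_1(\cdot,e_2)=h_2(\cdot,e_1)=0$. Hence (\ref{R}) gives:
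\begin{align*}
R(e_0,e_1)&=\lambda_0\wedge e_0+\lambda_1\wedge e_1+2\xi_1,\\
R(x,e_1)&=\lambda_0\wedge\xi_1x&&\text{for }x\in V',\\
R(be_j,e_2)&=\lambda_0\wedge bs_j&&\text{for }b\in B,\ j\geqslant3,\\
R(x,e_0)&=\lambda_1\wedge x&&\text{for }x\in B^\vee\subset H_2.
\end{align*}
Set $S=P^\perp\cap V'$. It is the sum of $\xi_1V'=H_2\oplus\ldots\oplus H_n$ and of the $Bs_j$. So the span of the operators $R(x,y)$ contains $\lambda_0\wedge s$ for all $s\in S$, and $\lambda_1\wedge s$ for all $s\in B^\vee\subset H_2$.\medskip

\noindent{\bf (iv) Their commutant.} Let $u\in\End_\R(V)$ commute with all the $R(x,y)$. Then so does $u^\ast$. Write $H_0\oplus H_1=F\oplus F^\vee$ with $F=Be_0\oplus Be_1$. The operator $R(e_0,e_1)$ is $3\Id$ on $F$, $-3\Id$ on $F^\vee$, and is diagonalizable on $V'$ with even eigenvalues. So $u$ and $u^\ast$ stabilize $F$, $F^\vee$ and $V'$. For $w\in F$ and $s\in S$, $(\lambda_i\wedge s)w=\lambda_i(w)s$. Hence, for $w\in F$:
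\begin{equation}\label{comm}
u(\lambda_i(w)s)=\lambda_i(uw)s\quad\text{if $i=0$, $s\in S$, or if $i=1$, $s\in B^\vee\subset H_2$.}
\end{equation}
Taking $i=0$ and $w=e_0$, we see that $u$ acts on $S$ as $\lambda_0(ue_0)\in B$. Subtracting from $u$ an element of $A$, we may suppose that $u$ kills $S$. Then (\ref{comm}) shows that $\lambda_0(uw)$ and $\lambda_1(uw)$ kill $B^\vee$, so they are null: $u$ kills $F$.

The same argument shows that $u^\ast$ coincides on $S\oplus F$ with some $a\in A$. For $s,s'\in H_2$, $g(as,s')=g(s,us')=0$. So $a\in\im\iota$, and $u^\ast$ kills $S\oplus F$ too. As $g$ puts $F$ and $F^\vee$ in duality, $u$ and $u^\ast$ kill $F^\vee$. So both kill $S\oplus F\oplus F^\vee=P^\perp$, {\em i.e.}\ both have their image in $P$. This means that $u\in\im\iota\subset A$. Thus $\ee=A$.

Finally, the images of the $R(x,y)$ span a space containing $F\oplus F^\vee\oplus S=P^\perp$, so parallel vectors lie in $P$. Conversely, any $\gamma\in\hh$ commutes with $\iota(p\otimes p)$ for $p\in P$. This reads $\gamma p\otimes p+p\otimes\gamma p=0$, so $\gamma p=0$.\qed

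\noindent{\bf Proof of Theorem A.} The conditions are necessary by Proposition \ref{necessary}. They are sufficient by Lemma \ref{gns} and Theorem \ref{stable}, the germ being represented on a small ball. Part {\bf (a)} is the case $P=\{0\}$. The last assertion holds because the self adjoint idempotents of $\ee$ are the orthogonal projectors on the non degenerate $\hh$-stable subspaces.\qed

\begin{example}
If $A^+$ is central, we may take $U=\{0\}$. So $A$ is realized in signature $(3\dim A,3\dim A)$. This covers every commutative algebra, with any involution. In particular every nilpotent commutative algebra is the radical of $\ee$ for some indecomposable metric. It also covers every subalgebra of ${\rm M}_2(C)$ stable by adjugation, with $C$ commutative, {\em e.g.}\ the upper triangular matrices.
\end{example}

\begin{example}
Let $A=\Lambda\R^k$ be the exterior algebra on $k$ skew adjoint generators. Then $A^+$ is the sum of the degrees congruent to $0$ or $3$ modulo $4$. Every non zero left ideal contains $\Lambda^k\R^k$, whereas $\im\iota$ is a direct sum of $\dim P$ non zero left ideals. So $\dim P\leqslant1$. Besides, $[A^+,A]\supset\Lambda^4\R^k$, with equality if $k\leqslant4$. Therefore:\smallskip

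-- if $k\leqslant3$, $A$ is the algebra $\ee$ of a metric without parallel vector field,\smallskip

-- if $k=4$, it is the algebra $\ee$ of some metrics, and they all have exactly one line of parallel vector fields,\smallskip

-- if $k\geqslant5$, it is the algebra $\ee$ of no metric.
\end{example}

\section{The germs of metrics making parallel a family of self adjoint endomorphisms}

\begin{notation}
Let $V$ be a pseudo-Euclidean space. In this section $\sss\subset\End(V)$ is one of the following algebras:\smallskip

{\bf (1)} $\R\Id$,\smallskip

{\bf (2)} the algebra generated by a skew adjoint $J$ with $J^2=\pm\Id$,\smallskip

{\bf (3)} the algebra generated by two anticommuting such endomorphisms.\smallskip

\noindent Let $\Sigma$ be any set of self adjoint endomorphisms, $A$ the algebra generated by $\sss\cup\Sigma$, and $\gk=\oo(V)^A$. The list covers five of the eight types of \cite{B1}. The three other ones are obtained by putting their self adjoint complex structure in $\Sigma$. We denote by $\GG_A$ the set of germs at $0$ of metrics on $V$, equal at $0$ to the given one, for which the elements of $A$ extend as parallel fields. The tensors $D^kR$ are taken at $0$.

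For $\mathfrak l\subset\oo(V)$, $K_k(\mathfrak l)$ is the space of the forms $T(v_1,\ldots,v_k;x,y,z,t)$ that are symmetric in the $v_i$, alternate in $(x,y)$, lie in $\mathfrak l$ as functions of $(z,t)$, and whose cyclic sums over $(x,y,z)$ and, if $k\geqslant1$, over $(v_k,x,y)$ vanish. The {\em values} of such a tensor are the 2-forms $T(v_1,\ldots,v_k;x,y,\cdot,\cdot)$.
\end{notation}

\begin{lemnot}\label{projector}
There are a projector $\Pi_k$ of $(V^\vee)^{\otimes(k+4)}$ onto $K_k(\oo(V)^\sss)$ and a polynomial map $Q_k$, depending only on $\sss$, such that every metric whose $D^kR$ has its values in $\oo(V)^\sss$ satisfies:
\begin{equation}\label{recursion}
D^kR=\Pi_kD^kR+Q_k(R,\ldots,D^{k-2}R).
\end{equation}
If its arguments are balanced, so is the value of $Q_k$.
\end{lemnot}

\noindent{\bf Proof.} Let $\Lambda$ be the algebra of operators on $(V^\vee)^{\otimes(k+4)}$ generated by the permutations of the arguments and by the action of $\sss$ on each of them. It is spanned by a finite group, so it is semi-simple. The space $K_k(\oo(V)^\sss)$ is defined by equations $c_iT=0$ with $c_i\in\Lambda$. The left ideal generated by the $c_i$ is generated by an idempotent $\sum_id_ic_i$. Then $\Pi_k=\Id-\sum_id_ic_i$ is a projector onto $K_k(\oo(V)^\sss)$.

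All the $c_iD^kR$ vanish, except those expressing the symmetry in two consecutive $v_j$. By the Ricci identity, these are universal sums of permutations of single contractions of $D^pR$ with $D^qR$, where $p+q=k-2$. This defines $Q_k=\sum_id_ic_iD^kR$. Balanced forms are stable by $\Lambda$, since they vanish on $[A^+,\sss]V$. They are also stable by single contractions, since a self adjoint endomorphism may be moved across the contracted pair of arguments.\qed

\begin{te}\label{germs}
{\bf (a)} For every $k$, the map $g\mapsto(\Pi_jD^jR)_{j=0}^k$ is a bijection from the set of $(k+2)$-jets, in normal coordinates, of the elements of $\GG_A$ onto $K_0(\gk)\oplus\ldots\oplus K_k(\gk)$. It is polynomial, with a polynomial inverse. Each of these jets is that of a real analytic element of $\GG_A$.\smallskip

Suppose now that $\Sigma$ is central in $A$. Let $Z$ be the unital algebra it generates, so that $A=\sss\otimes Z$, and $r$ the largest integer such that $A^r$ is a direct summand of the $A$-module $V$.\smallskip

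{\bf (b)} Suppose that $V$ is a direct sum of cyclic $Z$-modules, or that $r\geqslant2$, or that $r\geqslant1$ and $\sss\neq\R\Id$. Then, for $k=\dim\gk$, the elements of $\GG_A$ whose $(k+2)$-jet lies in some dense open set have holonomy algebra $\gk$.\smallskip

{\bf (c)} If $r\geqslant3$, or if $r\geqslant1$ and $\sss\neq\R\Id$, those metrics satisfy $\ee=A$.
\end{te}

\begin{rem}
In the situation of \cite{B2}, $Z$ is $\R[N]$ or $\C[N]$. Then $V$ is always a direct sum of cyclic modules, and the assumption of {\bf (c)} holds exactly outside the exceptional cases found there. In that situation \cite{B2} is more precise on two points: it gives explicit formulas in cases {\bf (1)} and {\bf (2)}, and its genericity bears on 2-jets.
\end{rem}

We use the three following known results.

\begin{reminder}\label{known}
{\bf (i)} {\em Jet isomorphism theorem}, see \cite[Chapter 8]{FG} or \cite{Je}. In normal coordinates, the $(k+2)$-jet of a metric is a universal polynomial in $R,\ldots,D^kR$. Adding to a metric a homogeneous term of degree $k+2$ does not change $R,\ldots,D^{k-1}R$, and adds to $D^kR$ an element of $K_k(\oo(V))$, which may be arbitrarily prescribed.

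{\bf (ii)} {\em Goldschmidt's theorem} \cite[Theorem 9.1]{Go}. Let an analytic differential equation be given by a fibred submanifold of a jet bundle. Suppose that the prolongations of its symbol have constant rank and that each prolongation of the equation maps onto the preceding one. Then every point of a prolongation is the jet of an analytic solution.

{\bf (iii)} {\em The second heavenly equation} of Pleba\'nski and Takasaki, see \cite[\S2.2]{BS}. Let $E$ be a complex symplectic vector space, $(x^i,y^i)$ coordinates on $E\oplus E$, and $\{\cdot,\cdot\}$ the Poisson bracket in $y$. If
$$\Phi_{x^iy^j}-\Phi_{x^jy^i}+\{\Phi_{y^i},\Phi_{y^j}\}=0,$$
then subtracting $2\sum\Phi_{y^iy^j}\,{\rm d}x^i\otimes{\rm d}x^j$ from the flat metric gives a complex hyperk\"ahler metric, whose curvature components are the fourth derivatives of $\Phi$ in $y$. This is a direct computation, valid for formal series.
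\end{reminder}

The next lemma is the classical case $\Sigma=\varnothing$, in the form we need.

\begin{lem}\label{classical}
Take $T_j\in K_j(\oo(V)^\sss)$ for $0\leqslant j\leqslant k$. There is a metric such that, for $j\leqslant k$, $D^jR$ has its values in $\oo(V)^\sss$ and $\Pi_jD^jR=T_j$.
\end{lem}

\noindent{\bf Proof.} It suffices to find a formal complex metric. Indeed its $D^jR$, $j\leqslant k$, are then real by (\ref{recursion}), and so is its $(k+2)$-jet in normal coordinates. We build it degree by degree. It is enough to see that, at step $j$, we may add to $D^jR$ any element of $K_j(\oo(V)^\sss)$. In case {\bf (1)} this is \ref{known} {\bf (i)}.

In case {\bf (2)}, let $V_+$ and $V_-$ be the eigenspaces of $J$. The Bianchi identities identify $K_j(\oo(V)^\sss)$ with the sum of the $S^pV_+^\vee\otimes S^qV_-^\vee$ for $p+q=j+4$ and $p,q\geqslant2$. Add the corresponding polynomial to a K\"ahler potential.

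In case {\bf (3)}, $V=E\otimes\C^2$ with $E$ symplectic, and $K_j(\oo(V)^\sss)=S^{j+4}E^\vee\otimes S^j\C^2$. This is standard for $j\leqslant1$, see \cite{Sa}, and the symmetry in the $v_i$ gives it for all $j$. We look for a solution $\Phi=\Phi_4+\Phi_5+\ldots$ of \ref{known} {\bf (iii)}. On the forms in the ${\rm d}x^i$, set $d=\sum{\rm d}x^i\wedge\partial_{x^i}$ and $d'=\sum{\rm d}x^i\wedge\partial_{y^i}$. With $\alpha=d'\Phi$, the equation reads ${\cal F}:=d\alpha+\frac12\{\alpha,\alpha\}=0$. For any $\Phi$, $d'{\cal F}=0$ and $d{\cal F}+\{\alpha,{\cal F}\}=0$. So the lowest term of ${\cal F}$ is killed by $d$ and $d'$.

Now, a polynomial 2-form $\varphi$ killed by $d$ and $d'$ lies in $\im dd'$, by induction on its degree in $x$. Indeed, write $\varphi=d'\beta$ with $\beta$ of the same degree in $x$. By induction $d\beta=dd'f$. Then $\beta=d'f+df'$ for some $f'$, and $\varphi=-dd'f'$.

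Hence at each step the equation may be solved for $\Phi_{j+4}$, and we may add to $\Phi_{j+4}$ any element of $\ker dd'$. Take $\ell(y+tx)^{j+4}$, with $\ell\in E^\vee$ and $t\in\C$. It adds to $D^jR$ a non zero multiple of $\ell({\rm d}y+t\,{\rm d}x)^{\otimes j}\otimes(\ell({\rm d}x)\wedge\ell({\rm d}y))^{\otimes2}$. These tensors span $S^{j+4}E^\vee\otimes S^j\C^2$.\qed

\noindent{\bf Proof of Theorem \ref{germs}. Part (a).} Consider a metric whose $R,\ldots,D^kR$ have their values in $\oo(V)^\sss$.\medskip

\noindent{\em Claim.} These values are in $\gk$ if and only if $\Pi_jD^jR\in K_j(\gk)$ for all $j\leqslant k$.\medskip

First, the elements of $K_j(\gk)$ are balanced. Lemma \ref{balanced} deals with their last four arguments; the second Bianchi identity and the symmetry in the $v_i$ deal with the other ones. Besides, the values of a balanced tensor commute with $\Sigma$. So if all the $\Pi_jD^jR$ are in $K_j(\gk)$, then by (\ref{recursion}) and induction all the $D^jR$ are balanced, and have their values in $\gk$. Conversely, suppose that they have their values in $\gk$ and, by induction, that $R,\ldots,D^{j-1}R$ are balanced. Then $Q_j$ is balanced, so the values of $\Pi_jD^jR=D^jR-Q_j$ commute with $\Sigma$. Thus $\Pi_jD^jR\in K_j(\gk)$, and $D^jR$ is balanced. The claim is proved.\medskip

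Call a $k$-jet of metric {\em admissible} if $R,\ldots,D^{k-2}R$ have their values in $\gk$. The jets of the elements of $\GG_A$ are admissible. By the claim, Lemma \ref{classical}, (\ref{recursion}) and \ref{known} {\bf (i)}, the map of the statement is a bijection, polynomial in both directions, from the admissible $(k+2)$-jets in normal coordinates onto $\bigoplus_{j\leqslant k}K_j(\gk)$. In particular every admissible $k$-jet extends to an admissible $(k+1)$-jet, in normal coordinates and hence in any coordinates. It remains to realize admissible jets by analytic elements of $\GG_A$.

Let $(a_i)$ be a basis of $A$, and ${\cal O}$ the ${\rm GL}(V)$-orbit of the family formed by the scalar product and the $a_i$. Consider the first order equation $D\tilde a_i=0$, on the maps $(g,\tilde a_i):V\to{\cal O}$. It is analytic and linear in the first derivatives. It is invariant under the affine group of $V$, which is transitive on $V\times{\cal O}$. So it is a fibred submanifold, the prolongations of its symbol have constant rank, and we may study it over the base point only.

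A $k$-jet solves the prolonged equation if and only if $D\tilde a_i=O(|v|^k)$. In that case $[R,\tilde a_i]=O(|v|^{k-1})$, so the $k$-jet of $g$ is admissible. Moreover $\tilde a_i$ then has the same $k$-jet as the extension $\hat a_i$ of $a_i$ by parallel transport along the rays from $0$. Conversely, in a frame parallel along the rays, $D\hat a_i=[\omega,a_i]$ with $\omega_v=\int_0^1tR_{tv}(v,\cdot)\,{\rm d}t$. So $D\hat a_i=O(|v|^k)$ if the $k$-jet of $g$ is admissible. Thus the prolongations of the equation identify with the sets of admissible jets. Each of them maps onto the preceding one, and \ref{known} {\bf (ii)} concludes.\medskip

\noindent{\bf Part (b).} It suffices to show that, for every $j$, the values of the elements of $K_j(\gk)$ span $\gk$. Indeed, by {\bf (a)} and (\ref{recursion}), we may then choose the $\Pi_jD^jR$ one after the other so that each $D^jR$ enlarges the span of the values of the preceding ones, until this span is $\gk$. So the jets for which the values of $R,\ldots,D^kR$ span $\gk$ form a non empty Zariski open set. These values lie in $\hh\subset\gk$.

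From now on we complexify everything. Define a $Z$-module $E$ and two $Z$-linear maps $\alpha,\beta:V\to E$ as follows:\smallskip

-- in case {\bf (1)}, $E=V\oplus V$ and $\alpha,\beta$ are the two inclusions,\smallskip

-- in case {\bf (2)}, $E=V$ and $\alpha,\beta$ are the projectors on $V_+$ and $V_-$,\smallskip

-- in case {\bf (3)}, $V=E\otimes\C^2=E\oplus E$ and $\alpha,\beta$ are the two projections.\smallskip

\noindent In the symmetric algebra $S_ZE$, set $[x,y]=\alpha(x)\beta(y)-\alpha(y)\beta(x)$. In each case $\gk$ is the space of the 2-forms $\psi([\cdot,\cdot])$, with $\psi$ a $\C$-linear form on $S^2_ZE$. The cyclic sums of $\alpha(z)[x,y]$ and of $\beta(z)[x,y]$ vanish. Hence, for every linear form $\varphi$ on $S_Z^{j+4}E$:
$$\varphi\bigl(\alpha(v_1)\cdots\alpha(v_j)\,[x,y]\,[z,t]\bigr)\in K_j(\gk).$$
Let $\sigma\in\Lambda^2V$ be killed by all the values of these tensors, and $[\sigma]$ be its image in $S^2_ZE$. Then $\alpha(v)^j[x,y]\,[\sigma]=0$ for all $v,x,y$. We must show that $[\sigma]=0$.

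Suppose that $V=(Z\otimes U)\oplus V'$ as an $A$-module, with $U$ an $\sss$-module on which $[\cdot,\cdot]\neq0$. This holds if $r\geqslant2$, or if $r\geqslant1$ and $\sss\neq\R\Id$. Then $S_ZE$ is a polynomial ring over the algebra $S_ZE'$ attached to $V'$. For suitable $v,x,y\in U$, $\alpha(v)^j[x,y]$ is a non zero polynomial with coefficients in $\C$. It is not a zero divisor, so $[\sigma]=0$.

Suppose now that $V$ is a direct sum of cyclic $Z$-modules. By the Krull--Schmidt theorem, $V=\bigoplus_p(Z/I_p)\otimes U_p$, with ideals $I_p$ and $\sss$-modules $U_p$. Then $S^2_ZE$ is a direct sum of terms indexed by $p\leqslant q$. The term $(p,q)$ is unchanged if we replace $V$ by its quotient $\bigl(Z/(I_p+I_q)\bigr)\otimes(U_p+U_q)$. For this quotient, either $[\cdot,\cdot]$ is null or the preceding argument applies, over $Z/(I_p+I_q)$. So all the components of $[\sigma]$ vanish.\medskip

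\noindent{\bf Part (c).} We must show that an endomorphism $u$ commuting with $\gk$ is in $A$. In case {\bf (2)}, $J\in\gk$, so $u$ stabilizes $V_\pm$, where it commutes with $\End_Z(V_\pm)$. As $r\geqslant1$, there are $e\in V_\pm$ and $\lambda\in\Hom_Z(V_\pm,Z)$ with $\lambda(e)=1$. Commuting with $x\mapsto\lambda(x)s$ gives $us=\lambda(ue)s$ for all $s\in V_\pm$. So $u\in A$.

In case {\bf (1)}, set $M=V$ and $\varepsilon=-1$. In case {\bf (3)}, set $M=E$ and $\varepsilon=1$. It suffices to show that an endomorphism $u$ of $M$ commuting with $\gk$ is in $Z$. Through the scalar or symplectic product of $M$, $\gk$ contains the forms $\gamma(x,y)=\phi(\lambda(x)y+\varepsilon\lambda(y)x)$, for $\phi\in M^\vee$ and $\lambda\in\Hom_Z(M,Z)$. As $\gamma(ux,y)=\gamma(x,u^\ast y)$, we get:
\begin{equation}\label{bicomm}
\lambda(ux)y+\varepsilon\lambda(y)ux=\lambda(x)u^\ast y+\varepsilon\lambda(u^\ast y)x.
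\end{equation}
The module $M$ has a free summand, of rank 3 if $\varepsilon=-1$ and of rank 2 if $\varepsilon=1$. Let $(e_i)$ be a basis of it, $\lambda_i:M\to Z$ the coordinates, and $a_i=\lambda_i(u^\ast e_i)$. With $\lambda=\lambda_i$ and $y=e_i$, (\ref{bicomm}) gives:
$$ux=a_ix-\varepsilon\lambda_i(ux)e_i\quad\text{for }x\in\ker\lambda_i.$$
If $\varepsilon=-1$, it follows that $u=a_i=a_j$ on $\ker\lambda_i\cap\ker\lambda_j$ for $i\neq j$. This space contains the third basis vector, so $a_1=a_2=a_3$. The three such spaces span $M$, so $u=a_1$. If $\varepsilon=1$, applying $\lambda_i$ shows that $u=a_i$ on $\ker\lambda_i$. Then (\ref{bicomm}), with $\lambda=\lambda_1$ and $x=y=e_1$, gives $a_2=\lambda_1(ue_1)=a_1$. Again $u=a_1$.\qed

\section{Two examples with several nilpotent generators: the limits of these results}

In both examples $V=U\oplus U^\vee$, with its natural metric. We see a bilinear form on $U$ as an endomorphism of $V$ sending $U$ to $U^\vee$ and killing $U^\vee$. Symmetric forms are self adjoint, alternate ones are skew adjoint, and the product of any two forms is null.

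\begin{prop}\label{contre1}
There are two self adjoint endomorphisms $N,N'$ of $\R^{3,3}$, with $N^2=N'^2=NN'=N'N=0$, whose commutant in $\oo(3,3)$ is the holonomy algebra of no metric. Every metric making them parallel has three independent parallel vector fields, and $\dim\ee\geqslant10$.
\end{prop}

\noindent{\bf Proof.} Let $(x,y,z)$ be coordinates on $U=\R^3$, and $N,N'$ the quadratic forms $xy$ and $xz$. Their commutant $\gk$ stabilizes $\im N+\im N'=U^\vee$. The elements of $\mathfrak{gl}(U)$ preserving both forms are the multiples of $X={\rm diag}(1,-1,-1)$. So $\gk=\R X\ltimes\Lambda^2U^\vee$. Let $R$ be a curvature tensor with values in $\gk$, and $\omega\otimes X$ its component along $X$, with $\omega\in\Lambda^2V^\vee$. Modulo $U^\vee$, the Bianchi identity reads $\omega\wedge x=\omega\wedge y=\omega\wedge z=0$, so $\omega=0$. Thus $\hh\subset\gk$ implies $\hh\subset\Lambda^2U^\vee$. This algebra kills $U^\vee$, and commutes with $\Id$ and with all bilinear forms on $U$.\qed

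So some assumption on $V$ is needed in Theorem \ref{germs} {\bf (b)}, and the hyperbolic summand cannot be dropped from Theorem \ref{stable}, even for $U$ faithful. The next example shows that $\Sigma$ cannot be allowed to contain skew adjoint elements in Theorem \ref{germs} {\bf (a)}.

\begin{prop}\label{contre2}
There are five skew adjoint endomorphisms of $\R^{24,24}$, all of whose products are null, and a curvature tensor with values in their commutant $\gk$, which is the curvature at $0$ of no metric making them parallel.
\end{prop}

\noindent{\bf Proof.} Let $M$ be a vector space with basis $(x_1,x_2,y_1,y_2)$. Denote by $\Delta_1,\ldots,\Delta_4$ the planes $\Span(x_i,y_j)$, and set $\Delta_0=\{0\}$. Let $(G,\omega)$ be a symplectic plane, and:
$$U=M\oplus G^4\oplus\bigoplus_{a=0}^4(M/\Delta_a)^\vee,\qquad\dim U=24.$$
We denote the components of $u\in U$ by $\bar u$, $(u_a)_{a=1}^4$ and $(u^a)_{a=0}^4$, and set $u_0=u_1+\ldots+u_4$. The five endomorphisms are the 2-forms:
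$$\Omega_a(u,v)=u^a(\bar v)-v^a(\bar u)+\omega(u_a,v_a),\qquad 0\leqslant a\leqslant4.$$
Their kernels have a null intersection.\medskip

\noindent{\bf (i) An obstruction.} The algebra $\gk$ stabilizes the spaces $I_a=\im\Omega_a\subset U^\vee$. So it stabilizes $\sum_{a\geqslant1}I_0\cap I_a=M^\vee$, and each $I_a\cap\sum_{b\neq a}I_b$. Modulo $M^\vee$, these last five spaces are the four factors and the diagonal of $(G^\vee)^4$. Hence $\gk$ acts on $(G^\vee)^4$ diagonally, through a representation $\rho$ on $G^\vee$, and an element of $\gk$ killing some $I_a$ is in $\ker\rho$.

Let $R$ be a curvature tensor with values in $\gk$. As $I_a^\perp$ is $\gk$-stable, the Bianchi identity gives $R(x,y)V\subset I_a^\perp$ for $x,y\in I_a^\perp$, {\em i.e.}\ $R(x,y)I_a=0$. Since $\Delta_a\subset I_a^\perp$, we get $\rho(R(x_i,y_j))=0$ for all $i,j$.

For a metric making the $\Omega_a$ parallel, this applies to every $D^2_{v,w}R$. The second Bianchi identity then gives $\rho\bigl((D^2_{y_i,y_j}R)(x_1,x_2)\bigr)=0$. So, by the Ricci identity:
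\begin{equation}\label{obstruction}
R(y_1,y_2)M=\{0\}\ \Longrightarrow\ \bigl[\rho(R(y_1,y_2)),\rho(R(x_1,x_2))\bigr]=0.
\end{equation}

\noindent{\bf (ii) A curvature tensor violating it.} Let $F$ be an $\mathfrak{sp}(G)$-valued 2-form on $M$ with $F(x_i,y_j)=0$ and $[F(x_1,x_2),F(y_1,y_2)]\neq0$. For $a\geqslant1$, $F$ vanishes on $\Delta_a\times\Delta_a$. So $F(m,m')=F_a(m,m')-F_a(m',m)$ for some bilinear $F_a:M\times M/\Delta_a\to\mathfrak{sp}(G)$. Set:
$$\ell_a(u,u')m=F_a(\bar u,m)u'_a-F_a(\bar u',m)u_a\quad(a\geqslant1),\qquad\ell_0=\ell_1+\ldots+\ell_4,$$
and, for $0\leqslant a\leqslant4$, $w,w'\in G^4$ and $m,m'\in M$:
\begin{align*}
r_a(u,u')v&=F(\bar u,\bar u')v_a+\ell_a(u,u')\bar v,\\
S_a(w,w',m,m')&=\omega(\ell_a(m,w')m',w_a)-\omega(\ell_a(m,w)m',w'_a).
\end{align*}
The cyclic sum of $r_a$ is null. As $\ell_a(m,w)m'-\ell_a(m',w)m=F(m,m')w_a$ and $F$ is $\mathfrak{sp}(G)$-valued, $S_a$ is symmetric in $(m,m')$. Extend $S_a$ to $U^4$ through the projections on $G^4$ and $M$, and set:
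$$T_a(u,u',v,v')=\omega(r_a(u,u')v,v'_a)+\omega(\ell_a(u,u')\bar v',v_a)+S_a(u,u',v,v').$$
This form is alternate in $(u,u')$, symmetric in $(v,v')$, and vanishes for $v'\in\Delta_a$. Its cyclic sum over $(u,u',v)$ is null: this holds for the first term, and $S_a$ was chosen to cancel the cyclic sum of the second one.

Let $R(u,u')v\in U$ be the vector with components $0$, $(r_a(u,u')v)_{a=1}^4$ and $(T_a(u,u',v,\cdot)_{|M})_{a=0}^4$. Then $\Omega_a(R(u,u')v,v')=T_a(u,u',v,v')$ for all $a$. So $R(u,u')$ preserves each $\Omega_a$, and $R$ satisfies the Bianchi identity on $U$.

As for the Riemann extensions of \cite{PW}, extend $R$ to $V$. Set $R(u,u',v,\phi)=\phi(R(u,u')v)$ for $\phi\in U^\vee$, impose the symmetries of curvature tensors, and let the components with no or several arguments in $U^\vee$ vanish. We get a curvature tensor whose values are sums of operators $R(u,u')$ and of elements of $\Lambda^2U^\vee$, so they lie in $\gk$. For $m,m'\in M$, $R(m,m')M=\{0\}$ and $\rho(R(m,m'))=-{}^tF(m,m')$. This contradicts (\ref{obstruction}).\qed

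\end{document}
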